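\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mydef}{Definition}[section]
\newtheorem{assumptions}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence of the $k$-Means Algorithm on Random Data:\\ the Sharp Exponent in the Large Data Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-means algorithm can need exponentially many iterations, but it is usually fast on data which contain some randomness.
We determine the exponent which governs the number of iterations in the large data limit.
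For a fixed number $k$ of clusters and a fixed dimension $d\geq3$, the algorithm is shown to stop after at most $n^{2+o(1)}$ iterations in expectation, whatever the initial centers, when the $n$ observations are independent with bounded densities on a cube or are Gaussian perturbations of arbitrary points of a cube.
The polynomial bound of Arthur, Manthey and R\"oglin for Gaussian perturbations has exponent $34$.
The exponent $2$ cannot be lowered.
For every $d\geq2$ we construct uniformly bounded densities whose iid samples admit, with high probability, runs of $n^{2-O(1/\sqrt k)}$ iterations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-means algorithm \cite{lloyd82} clusters a data set by alternating between two operations.
Every observation is assigned to the nearest of $k$ centers, and every center is then moved to the mean of the observations assigned to it.
The algorithm stops when the assignment no longer changes.

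The large data limit of the underlying minimization problem is well understood.
Pollard \cite{pollard81} proved that its minimizers are consistent in Euclidean space.
Thorpe, Theil, Johansen and Cade \cite{thorpe15} used $\Gamma$-convergence to treat Banach spaces, and centers which do not live in the same space as the data.
These are statements about global minimizers, whereas what one computes is the output of the iteration.
In \cite{thorpe15} the iteration is examined numerically, and in the first example there the number of steps is seen to rise with the size of the sample.

This raises the question of how many steps the algorithm can need when $k$ is fixed and random data accumulate.
The received answer is that it needs many fewer steps than there are observations \cite{duda00}, but the bounds which have been proved are polynomials of very high degree.
Our aim is to find the correct degree in the classical setting, where both data and centers lie in $\R^d$.

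We first fix some notation.
Given data $\Psi_n=(\xi_1,\dots,\xi_n)$ in $\R^d$, let $T_n$ be the largest number of iterations that the algorithm performs on $\Psi_n$, the maximum being taken over all choices of $k$ initial centers.
A bound on $T_n$ therefore applies to every seeding rule.
We suppose that the $\xi_i$ are independent, have second moments at most one, and are spread out at a scale $\sigma$ in a sense made precise in Section~\ref{sec:upper}.
Our first result is that
\begin{equation}\label{eq:introupper}
\E T_n\leq \sigma^{-2}\,n^{\alpha_d}\,e^{C\sqrt{\log n}},\qquad
\alpha_1=3,\quad \alpha_2=\tfrac94,\quad \alpha_d=2\ \text{ for } d\geq3,
\end{equation}
where $C$ depends only on $k$ and $d$.
Our second result is a lower bound for iid samples.
Let $\mathcal P_d$ be the set of distributions on $[0,1]^d$ whose density is at most $2^d$.
Together the two results show that, for $d\geq3$, $k\geq k_0(d)$ and all large $n$,
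\begin{equation}\label{eq:introsharp}
n^{2-C_d/\sqrt k}\ \leq\ \sup_{P\in\mathcal P_d}\E_P T_n\ \leq\ n^{2+o(1)}.
\end{equation}
Thus $2$ is the smallest exponent which is valid for every fixed $k$.
The lower bound also holds in the plane.
In particular, the number of iterations on an iid sample can greatly exceed the size of the sample.

Early bounds concerned arbitrary data.
Counting Voronoi partitions gives $T_n\leq n^{O(kd)}$ \cite{inaba00}.
Linear lower bounds on the line appear in \cite{dasgupta03,harpeled05}, a superpolynomial one in \cite{arthur06}, and Vattani \cite{vattani11} obtained $2^{\Omega(k)}$ iterations in the plane.
Random data have been studied in the smoothed model of \cite{spielman04}, where arbitrary points are perturbed by Gaussian noise of standard deviation $\sigma$.
Arthur and Vassilvitskii \cite{arthur09} gave a bound which is polynomial in $n^k$ and $1/\sigma$.
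Manthey and R\"oglin \cite{manthey09} gave, among others, a bound of the form $k^{kd}\,\mathrm{poly}(n,1/\sigma)$.
The closest earlier result is that of Arthur, Manthey and R\"oglin \cite{arthur11}, who proved
\[ \E T_n=O\big(n^{34}k^{34}d^8\sigma^{-6}\log^4 n\big) \]
and put forward a polynomial of small degree as a goal.
We know of no published superlinear lower bound for samples from a uniformly bounded density.
For well separated mixtures and a good initialization, logarithmically many iterations already give optimal statistical accuracy \cite{lu16}; we assume nothing of this kind.

Some limitations should be stated.
The constant in \eqref{eq:introupper} depends on $k$ and $d$, so our bound does not replace that of \cite{arthur11} when these grow quickly with $n$.
In the lower bound the density depends on $n$, and the initial centers depend on the sample, as \eqref{eq:introsharp} and the definition of $T_n$ permit.
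We do not determine the sharp exponent for $d\leq2$, for a single fixed density, or for Gaussian perturbations alone.
The infinite dimensional centers of \cite{thorpe15} are not covered.

Section~\ref{sec:prelim} defines the algorithm and collects some standard facts.
In Section~\ref{sec:upper} we prove \eqref{eq:introupper}, which is Theorem~\ref{thm:upper}.
The lower bound, Theorem~\ref{thm:lower}, occupies Section~\ref{sec:lower}.
We study a slow recursion in Section~\ref{sec:toy}, show that the algorithm can imitate it in Section~\ref{sec:sim}, and pass to iid samples in Section~\ref{sec:iid}.
Section~\ref{sec:examples} applies the results to the two usual models of random data.

\section{Preliminaries}\label{sec:prelim}

Throughout $k,n\geq2$.
A \emph{partition} is a map $\varphi:\{1,\dots,n\}\to\{1,\dots,k\}$.
We call $\varphi(i)$ the \emph{label} of $\xi_i$, and the points with label $j$ form \emph{cluster} $j$.
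Let $\mu=(\mu_j)$ be centers indexed by a nonempty subset of $\{1,\dots,k\}$.
The \emph{cell} of $j$ is the set of $x\in\R^d$ for which $j$ is the smallest index minimizing $|x-\mu_j|$.
The cells are disjoint and convex.
Labeling each observation by its cell gives the partition \emph{induced} by $\mu$, and any partition which arises in this way is a \emph{Voronoi partition}.

\begin{mydef}[The $k$-means algorithm]
Let $\varphi^0$ be the partition induced by the initial centers.
For $t\geq0$, let $\mu^t_j$ be the mean of cluster $j$ of $\varphi^t$, empty clusters being discarded, and let $\varphi^{t+1}$ be induced by $\mu^t$.
The number of iterations is the least $T$ with $\varphi^{T+1}=\varphi^T$.
The maximum of $T$ over all initial centers is $T_n$.
\end{mydef}

Empty clusters are discarded in \cite{arthur11,vattani11} as well.
Starting from an arbitrary partition, as in \cite{thorpe15}, adds at most one iteration.
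The function $T_n$ of the data is semialgebraic, and so measurable.

The \emph{energy} at time $t$ is $E^t=\sum_i|\xi_i-\mu^t_{\varphi^t(i)}|^2$.
If $N_j^t$ denotes the size of cluster $j$ at time $t$, then expanding the squares gives the familiar identity
\begin{equation}\label{eq:drop}
E^t-E^{t+1}=\sum_{i=1}^n\Big(|\xi_i-\mu^t_{\varphi^t(i)}|^2-|\xi_i-\mu^t_{\varphi^{t+1}(i)}|^2\Big)+\sum_{j:N_j^{t+1}>0}N_j^{t+1}|\mu_j^{t+1}-\mu_j^t|^2 .
\end{equation}
Every term in both sums is nonnegative.
It follows that $\varphi^0,\dots,\varphi^T$ are distinct.
Indeed, suppose that $\varphi^s=\varphi^t$ with $s<t\leq T$.
Then $E^{s+1}=E^s$, so no surviving center moves at that step and the partitions are constant from time $s+1$ onwards.
This gives $\varphi^{s+1}=\varphi^t=\varphi^s$, contrary to $s<T$.

We need a version of the count in \cite{inaba00}.
Put $\kappa=k(d+1)$.
A Voronoi partition of $m$ points is determined by the signs of $H=m\binom k2$ linear functions of $(\mu_j,|\mu_j|^2)_{j\leq k}\in\R^\kappa$, where absent centers may be placed far away.
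An arrangement of $H$ hyperplanes in $\R^\kappa$ has at most $\sum_{i\leq\kappa}2^i\binom Hi\leq(2H+1)^\kappa$ faces.
Hence
\begin{equation}\label{eq:count}
\text{a set of at most $m$ points has at most $(mk^2)^\kappa$ Voronoi partitions.}
\end{equation}
We fix $q=q(k,d)$ such that $(nk^2)^\kappa\leq n^q$ for all $n\geq2$.
In particular $T_n\leq n^q$ for every data set.

A \emph{slab} of width $w$ is the closed region between two parallel hyperplanes a distance $w$ apart.
We write $e_1,\dots,e_d$ for the standard basis and $\mathrm{vol}$ for Lebesgue measure.
Finally, recall Chernoff's inequality: a binomial variable $Z$ with $\E Z\leq\Lambda$ satisfies
\begin{equation}\label{eq:chernoff}
\mathbb P(|Z-\E Z|>\eps\Lambda)\leq2e^{-\eps^2\Lambda/3}\qquad\text{for }0<\eps\leq1 .
\end{equation}

\section{Convergence when the Data are Diffuse}\label{sec:upper}

In this section constants depend only on $k$ and $d$.
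As in \cite{arthur09,manthey09,arthur11}, we show that the energy must fall by a definite amount in any sufficiently long sequence of steps.
The difficulty is that a step can move many points whose effects on the means almost cancel.
A union bound over the sets of points which move then loses large powers of $n$.
We avoid this union bound.
We select a few points, condition on all the others, and reveal partial sums of the selected points in an order which allows the run of the algorithm to be reconstructed exactly.

The conditions on the data are collected in Assumptions~\ref{ass:data}.
The first two prevent an observation from concentrating near a point or near a hyperplane, and the third fixes the unit of length.
The observations need not be identically distributed.

\begin{assumptions}\label{ass:data}
The observations $\xi_1,\dots,\xi_n\in\R^d$ are independent, and there is $\sigma\in(0,1]$ such that the following hold for every $i$.
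\begin{itemize}
\item[1.1.] The law of $\xi_i$ has a density bounded by $\sigma^{-d}$.
\item[1.2.] Every slab of width $w$ contains $\xi_i$ with probability at most $w/\sigma$.
\item[1.3.] $\E|\xi_i|^2\leq1$.
\end{itemize}
\end{assumptions}

The algorithm commutes with similarities of $\R^d$, so it is enough to verify these conditions after rescaling.

\begin{remark}\label{rem:models}
Let the $\xi_i$ be independent.
\begin{itemize}
\item[(i)] If each $\xi_i$ has a density on $[0,1]^d$ bounded by $\phi$, then the points $\xi_i/\sqrt d$ satisfy Assumptions~\ref{ass:data} with $\sigma=1/(d\phi)$.
\item[(ii)] If $\xi_i\sim N(x_i,\sigma_0^2I)$ with $x_i\in[0,1]^d$ and $\sigma_0\leq1$, then the points $\xi_i/\sqrt{2d}$ satisfy Assumptions~\ref{ass:data} with $\sigma=\sigma_0/\sqrt{2d}$.
\end{itemize}
\end{remark}

\begin{proof}
In (i) we have $\phi\geq1$, and the rescaled density is at most $\phi d^{d/2}\leq\sigma^{-d}$.
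Every unit vector has a coordinate of modulus at least $d^{-1/2}$, so a slab of width $w$ meets the unit cube in volume at most $\sqrt d\,w$.
This gives Assumption~1.2, and Assumption~1.3 is clear.
In (ii) we have $\E|\xi_i|^2\leq2d$, and the other two conditions follow from the formula for the Gaussian density.
\end{proof}

We begin by showing that no thin slab holds many observations.
The device of replacing a hyperplane by one through $d$ data points is taken from \cite{arthur09}.

\begin{proposition}\label{prop:slab}
Under Assumptions~\ref{ass:data} there are constants $c,C_0>0$ and an event $\Omega'$ of probability at least $1-2n^{-q}$ on which the following hold.
All observations satisfy $|\xi_i|\leq n^{q+1}$, and for every $s\geq C_0\log n$ any slab containing at least $s$ observations has width at least $c\sigma s/n$.
\end{proposition}

\begin{proof}
By Markov's inequality the first statement fails with probability at most $n^{-q}$.
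For the second we may take $s$ to be an integer, and $C_0$ so large that $s\geq2d$.
The observations are almost surely in general position.

Suppose that a slab of width $w$ contains $s$ of them, and project these onto its middle hyperplane.
Choose $d$ points whose projections span a simplex of maximal $(d-1)$-dimensional volume.
By Cramer's rule all $s$ projections have barycentric coordinates in $[-1,1]$ with respect to this simplex.
Hence all $s$ points lie within distance $(d+1)w/2\leq dw$ of the hyperplane through the chosen $d$ points.

Now let $c=1/(4e^2d)$ and $w=c\sigma s/n$, and condition on $d$ given observations.
The probability that $s-d$ of the others lie within distance $dw$ of their hyperplane is at most
\[ \binom n{s-d}\Big(\frac{2dcs}{n}\Big)^{s-d}\leq(4edc)^{s-d}\leq e^{-s/2}. \]
Summing over $s$ and over the $d$ observations gives at most $n^{d+1-C_0/2}$, which is at most $n^{-q}$ if $C_0$ is large.
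\end{proof}

Let $p=\min\{d,3\}$, let $u\in(0,1/n]$ be a parameter, and put $\Delta=\sigma^2u$.
We call the step from time $t$ to time $t+1$ \emph{cheap} if $E^t-E^{t+1}\leq\Delta$.
The two sums in \eqref{eq:drop} confine the points which move in a cheap step, to a slab and to a ball respectively.
The ball is small when the receiving cluster is small, and the slab is thin when that cluster is large.

\begin{proposition}\label{prop:step}
Suppose that $\Omega'$ occurs and that the step from $t$ to $t+1$ is cheap.
Let $I$ be a nonempty set of indices which all have label $a$ at time $t$ and label $b\neq a$ at time $t+1$.
Let $N=N_b^{t+1}$, and let $S$ be the sum of those points of cluster $b$ at time $t+1$ whose indices are not in $I$.
Then $\sum_{i\in I}\xi_i$ belongs to
\begin{equation}\label{eq:K}
K=\Big\{y\in\R^d:\ |y+S-N\mu_b^t|\leq\sqrt{N\Delta},\quad 0\leq\big\langle 2y-|I|(\mu_a^t+\mu_b^t),\,\mu_b^t-\mu_a^t\big\rangle\leq\Delta\Big\}.
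\end{equation}
Moreover $\mathrm{vol}(K)\leq\sigma^dV$, where
\[ V=C\big(n^{p/3}u^{2p/3}+(u\log n)^{p/2}\big). \]
\end{proposition}

\begin{proof}
The first condition in \eqref{eq:K} says that $N|\mu_b^{t+1}-\mu_b^t|^2\leq\Delta$.
The inner product in the second is the contribution of $I$ to the first sum in \eqref{eq:drop}.
So both conditions hold.

The set $K$ lies in a ball of radius $\sigma\sqrt{Nu}$, and $Nu\leq1$.
Therefore $\mathrm{vol}(K)\leq C\sigma^d(Nu)^{p/2}$.
This proves the claim if $N\leq2C_0\log n$ or if $N^3\leq64c^{-2}n^2u$, and we now suppose that neither is the case.

Put $\delta=|\mu_b^t-\mu_a^t|$.
The two centers are means of points in disjoint convex cells, so $\delta>0$.
Let $h$ be the signed distance from their bisector, positive on the side of $\mu_b^t$.
On cluster $b$ at time $t+1$ the function $h$ is nonnegative, and its average is
\[ h(\mu_b^{t+1})\leq\delta/2+\sigma\sqrt{u/N}. \]
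At least $N/2$ observations therefore lie in a slab of width $\delta+2\sigma\sqrt{u/N}$.
By Proposition~\ref{prop:slab} this width is at least $c\sigma N/(2n)$.
Our lower bound on $N^3$ gives $2\sqrt{u/N}\leq cN/(4n)$, and so $\delta\geq c\sigma N/(4n)$.
The second condition in \eqref{eq:K} describes a slab of width $\Delta/(2\delta)\leq C\sigma nu/N$.
Hence
\[ \sigma^{-d}\,\mathrm{vol}(K)\leq C\,\frac{nu}{N}\,(Nu)^{(p-1)/2}=C\,n\,u^{(p+1)/2}N^{(p-3)/2}\leq Cn^{p/3}u^{2p/3}, \]
where the last step uses $p\leq3$ and $N^3\geq n^2u$.
\end{proof}

We next find the points to be selected.
In a long run there is a group of points which starts in one cluster and loses its members one at a time.

\begin{proposition}\label{prop:chain}
Let $m\geq1$ and $L=k^{(m+2)\kappa}$, and let $\varphi^0,\dots,\varphi^L$ be distinct Voronoi partitions.
Then there are distinct indices $i_1,\dots,i_{m+1}$ and times $0\leq t_1<\dots<t_m<L$ such that, for each $l\leq m$:
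\begin{itemize}
\item[(i)] at every time $t\leq t_l$ the indices $i_l,\dots,i_{m+1}$ have a common label;
\item[(ii)] at time $t_l+1$ the indices $i_{l+1},\dots,i_{m+1}$ have a common label, which differs from that of $i_l$.
\end{itemize}
\end{proposition}

\begin{proof}
Say that two indices are equivalent at time $t$ if their labels agree at all times $0,\dots,t$.
There are at most $k$ classes at time $0$, and at each step a class splits into at most $k$ classes.
Suppose that the class of every index shrinks at fewer than $m$ steps.
Then there are at most $k^m$ classes at time $L$.
Each of $\varphi^0,\dots,\varphi^L$ is determined by its restriction to a set of representatives of these classes, so \eqref{eq:count} gives $L+1\leq(k^{m+2})^\kappa=L$.
This is a contradiction.

Hence the class of some index $i_{m+1}$ shrinks at $m$ steps, say from $t_l$ to $t_l+1$ for $l=1,\dots,m$.
Take $i_l$ to be any index which it loses at the $l$th of these steps.
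\end{proof}

From now on
\begin{equation}\label{eq:params}
m=\lceil\sqrt{\log n}\,\rceil,\qquad L=k^{(m+2)\kappa},\qquad u=n^{-(3+p)/(2p)}e^{-Am},
\end{equation}
where $A>0$ is a constant to be chosen.
Note that $u\leq1/n$.

\begin{proposition}\label{prop:window}
Suppose that Assumptions~\ref{ass:data} hold with $\sigma\geq n^{-q}$.
If $A$ is large enough then, with probability at least $1-3n^{-q}$, no run of the algorithm makes $L$ consecutive cheap steps before it stops.
\end{proposition}

\begin{proof}
Suppose that $\Omega'$ occurs and that there is such a run.
After a shift of time, the cheap steps pass through distinct Voronoi partitions $\varphi^0,\dots,\varphi^L$.
Take indices and times from Proposition~\ref{prop:chain}.
We call $\xi_{i_1},\dots,\xi_{i_{m+1}}$ the \emph{selected} points, and put
\[ Y_l=\xi_{i_l}+\dots+\xi_{i_{m+1}},\qquad l=1,\dots,m+1. \]
The sets $\{i_l\}$ and $\{i_{l+1},\dots,i_{m+1}\}$ have the same label at time $t_l$ and different labels at time $t_l+1$.
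So one of them, which we call $I_l$, moves to a new cluster $b_l$, and the other is not in cluster $b_l$ at time $t_l+1$.

The \emph{description} of the run consists of the indices $i_l$, the times $t_l$, the choices of $I_l$ and $b_l$, the common label of the selected points at time $0$, and the restriction of $\varphi^0$ to the unselected points.
There are at most $n^{m+1}$ choices of the indices.
Fix one and condition on the unselected points.
By \eqref{eq:count} the rest of the description belongs to a list of at most $(2kL)^m\,k\,n^q$ possibilities, and this list does not depend on the selected points.
Fix an entry of the list.

We claim that the centers $\mu^0,\dots,\mu^{t_l}$ are functions of $Y_1,\dots,Y_l$.
We argue by induction on $t\leq t_l$.
Let $l'\leq l$ be the least index with $t\leq t_{l'}$.
The points $\xi_{i_s}=Y_s-Y_{s+1}$ with $s<l'$ are known, as are the unselected points.
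The remaining points $\xi_{i_{l'}},\dots,\xi_{i_{m+1}}$ share a label at time $t$, and their sum $Y_{l'}$ is known.
It is therefore enough to find all the labels at time $t$.
For $t=0$ they are part of the description.
For $t\geq1$ the labels of the known points can be read off from $\mu^{t-1}$.
Since cells are convex, the common label of the remaining points is that of the cell which contains their mean $Y_{l'}/(m+2-l')$.
This proves the claim.

Apply Proposition~\ref{prop:step} with $t=t_l$ and $I=I_l$.
Apart from $I_l$, cluster $b_l$ at time $t_l+1$ consists of known points, whose labels are determined by $\mu^{t_l}$.
Hence $N$, $S$ and the set $K$ in \eqref{eq:K} are functions of $Y_1,\dots,Y_l$.
The sum over $I_l$ is either $Y_{l+1}$ or $Y_l-Y_{l+1}$.
We conclude that
\begin{equation}\label{eq:triangular}
|Y_1|\leq n^{q+2},\qquad Y_{l+1}\in K_l(Y_1,\dots,Y_l)\quad\text{for }l=1,\dots,m,
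\end{equation}
where $K_l$ is $K$ or $Y_l-K$.
The recursion above defines $K_l$ measurably for arbitrary values of $Y_1,\dots,Y_l$.
We redefine $K_l$ to be empty whenever the recursion is inconsistent with the description or produces a set of volume greater than $\sigma^dV$.
By Proposition~\ref{prop:step} this does not affect \eqref{eq:triangular} for the run under consideration.

The map from the selected points to $(Y_1,\dots,Y_{m+1})$ is linear with determinant one.
The conditional density of $(Y_1,\dots,Y_{m+1})$ is therefore at most $\sigma^{-d(m+1)}$.
Integrating over $Y_{m+1},\dots,Y_1$ in turn shows that \eqref{eq:triangular} has conditional probability at most
\[ \sigma^{-d(m+1)}(2n^{q+2})^d(\sigma^dV)^m\leq n^{d(2q+3)}V^m. \]
Summing over descriptions, the probability that $\Omega'$ occurs together with $L$ consecutive cheap steps is at most $n^{C_1}(2kLnV)^m$, where $C_1$ does not depend on $A$.

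By \eqref{eq:params},
\[ nV\leq C\big(e^{-2pAm/3}+n^{1-(3+p)/4}(\log n)^{p/2}e^{-pAm/2}\big)\leq Cm^3e^{-Am/2}. \]
Also $L\leq e^{Cm}$.
We may thus choose $A$ so that $2kLnV\leq e^{-(C_1+q)m}$.
Since $m^2\geq\log n$, the probability is then at most $n^{-q}$.
Adding the probability that $\Omega'$ fails completes the proof.
\end{proof}

The upper bound now follows by adding up the decreases in energy.

\begin{theorem}\label{thm:upper}
Let $\alpha_1=3$, $\alpha_2=9/4$ and $\alpha_d=2$ for $d\geq3$.
There is a constant $C=C(k,d)$ such that, under Assumptions~\ref{ass:data},
\[ \E T_n\leq\sigma^{-2}\,n^{\alpha_d}\,e^{C\sqrt{\log n}}\qquad\text{for all }n\geq2. \]
\end{theorem}

\begin{proof}
If $\sigma<n^{-q}$ then $T_n\leq n^q\leq\sigma^{-2}$.
Otherwise Proposition~\ref{prop:window} applies.
Outside an event of probability $3n^{-q}$, every block of $L$ consecutive steps lowers the energy by more than $\Delta$.
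For every initialization $E^0\leq\sum_i|\xi_i|^2$, so that $T_n\leq L(1+\Delta^{-1}\sum_i|\xi_i|^2)$.
On the exceptional event we use $T_n\leq n^q$.
Hence
\[ \E T_n\leq L\Big(1+\frac{n}{\sigma^2u}\Big)+3. \]
The result follows from \eqref{eq:params}, because $1+(3+p)/(2p)=\alpha_d$.
\end{proof}

\section{The Case of Slow Convergence}\label{sec:lower}

For $d\geq3$, the proof of Theorem~\ref{thm:upper} shows roughly that an energy of order $n$ is spent in amounts of at least $1/n$.
To attain the bound, the algorithm must spend its energy in amounts which are almost this small.
Displacements of the centers of order one must therefore be converted, with little loss, into displacements of order $1/n$.

We do this with a chain of $r$ variables, each of which drives the next back and forth about $B$ times.
The $i$th variable is a displacement of two centers on the scale $B^{-i/2}$, up to a fixed power of $B$.
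The run then lasts for about $B^r$ steps, and the finest scale is $1/n$ when $B^r$ is about $n^2$.
Chains of gadgets which restart one another were used in \cite{arthur06,vattani11}.
Here the number of gadgets must stay bounded, and the construction must survive sampling errors which are far larger than its finest scale.

We proceed in three stages.
The first concerns a recursion in $\R^r$, the second gives deterministic conditions under which the algorithm follows this recursion, and the third verifies those conditions for a random sample.
Throughout, $d\geq2$ and $r\geq2$ are fixed and $B$ is a sufficiently large integer.
Implied constants may depend on $r$ and $d$, but not on $B$.
We set
\[ \theta=30,\qquad\omega=4\pi B,\qquad\gamma=B^{-7}. \]

\subsection{A Slow Recursion}\label{sec:toy}

For $y\in\R^r$ put $\eta_0=y_1-1$, $\eta_i=y_{i+1}-\cos(\omega y_i)$ for $1\leq i<r$, and $\eta_r=0$.
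Define
\begin{equation}\label{eq:G}
G_i(y)=y_i-\gamma\big(\eta_{i-1}+\theta\sin(\omega y_i)\,\eta_i\big),\qquad i=1,\dots,r.
\end{equation}
The map $G$ is a step of gradient descent, with a different step size in each coordinate, for the function $\frac12\sum_{i=0}^{r-1}(\theta/\omega)^i\eta_i^2$.
This is a weighted trigonometric variant of Nesterov's Chebyshev--Rosenbrock function, on which descent methods are known to be slow \cite{gurbuzbalaban12,jarre13}.
We need a version of that fact which tolerates errors.

\begin{proposition}\label{prop:toy}
Let $(y^t)_{t\geq0}$ be a sequence with $y^0=0$ such that, whenever $y^t\in[-2,2]^r$,
\begin{equation}\label{eq:approx}
|y_i^{t+1}-G_i(y^t)|\leq\gamma\theta^{-r}\qquad\text{for }i=1,\dots,r.
\end{equation}
Then $y^t\in[-2,2]^r$ for all $t$, and $y^{t+1}\neq y^t$ for all $t<(2B-1)^{r-1}$.
\end{proposition}

\begin{proof}
On $[-2,2]^r$ we have $|\eta_i|\leq3$, and so $\partial G_i/\partial y_i\geq1-\gamma(1+4\theta\omega)\geq0$.
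If $y_i=\pm2$ then $\sin(\omega y_i)=0$ and $\pm\eta_{i-1}\geq1$.
By monotonicity it follows that $|G_i|\leq2-\gamma$ on the cube.
Hence any step which satisfies \eqref{eq:approx} and starts in the cube also ends there.

Suppose that $y^{T+1}=y^T$.
At the point $y^T$, \eqref{eq:approx} gives $|\eta_{i-1}|\leq\theta^{-r}+\theta|\eta_i|$ for every $i$.
Starting from $\eta_r=0$ we find $|\eta_0|\leq1/(\theta-1)$, and so $y_1^T\geq1/2$.

Call a time interval a \emph{passage} of coordinate $i$ if $y_i\leq0$ at one of its ends and $y_i\geq1/2$ at the other.
We have shown that $[0,T]$ is a passage of the first coordinate.
It now suffices to prove that a passage of coordinate $i<r$ contains $2B-1$ passages of coordinate $i+1$ with disjoint interiors.

Consider a passage in which $y_i$ goes up.
There are $2B$ values $b\in(0,1/2)$ with $\omega b\in3\pi/4+\pi\mathbb Z$.
For each of them let $t_b$ be the first time in the passage with $y_i^{t_b+1}\geq b$, so that $y_i^{t_b}<b$.
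The times $t_b$ are nondecreasing in $b$.
By monotonicity and \eqref{eq:approx}, the value of $G_i$ at $y^{t_b}$ with its $i$th coordinate replaced by $b$ is at least $b-\gamma$.
Therefore
\[ \theta\sin(\omega b)\big(y_{i+1}^{t_b}-\cos(\omega b)\big)\leq4. \]
As $b$ increases, $\cos(\omega b)=-\sin(\omega b)$ alternates between $-1/\sqrt2$ and $1/\sqrt2$.
Since $1/\sqrt2-4\sqrt2/\theta>1/2$, the numbers $y_{i+1}^{t_b}$ are alternately less than $-1/2$ and greater than $1/2$.
This gives the required passages.

If $y_i$ goes down we use the values with $\omega b\in\pi/4+\pi\mathbb Z$, in decreasing order.
The left side of the last display is then at least $-4$, while $\cos(\omega b)=\sin(\omega b)$, and the same conclusion follows.
\end{proof}

\subsection{Simulation by the \texorpdfstring{$k$}{k}-Means Algorithm}\label{sec:sim}

Set
\[ \eps=B^{-9},\qquad\nu=(\theta/\omega)^{1/2},\qquad\rho_i=\eps\nu^{i-1}, \]
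so that $\nu$ is of order $B^{-1/2}$.
There will be $2r$ \emph{main} clusters, with centers $\mu_j=a_j+z_j$ close to the points $a_j=2je_1$.
Clusters $2i-1$ and $2i$ form \emph{level} $i$, and their displacements $z_j$ will be of order $\rho_i$.
All other clusters are called \emph{auxiliary}, and they will never change.

Neighboring main clusters exchange points through thin layers of data, which we call gates.
A \emph{gate} $g$ is specified by an index $j<2r$, a height $h\in\R$, and a smooth increasing \emph{response} $Q_g:[-3,3]\to\R$ which has a zero.
It joins clusters $j$ and $j+1$, and its scale is $\rho_g=\rho_{\lceil j/2\rceil}$.
With $v_g=e_1+he_2$ and $\bar v_g=e_1-he_2$, its position is
\[ x_g=a_j+v_g=a_{j+1}-\bar v_g. \]
We also define
\[ s_g(x)=\frac{\langle x-x_g,e_1\rangle}{\rho_g},\qquad R_g=\frac{\langle v_g,z_j\rangle+\langle\bar v_g,z_{j+1}\rangle}{2\rho_g}. \]
To first order, the bisector of $\mu_j$ and $\mu_{j+1}$ cuts the gate where $s_g=R_g$.

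We use the following gates.
For each $i\leq r$ there is an \emph{inner} gate with $j=2i-1$, $h=(-1)^i$ and response $F_i/2$, where
\[ F_i(s)=(1-\gamma)s+\gamma\,\mathbb I_{\{i=1\}}+\gamma\theta\big(\sin(\omega s)\cos(\omega s)-B\omega s\big)\mathbb I_{\{i<r\}}. \]
We write $v_i,\bar v_i$ for its two vectors and $y_i$ for its value of $R_g$.
For each $i<r$ there are two \emph{outer} gates with $j=2i$, $h=(-1)^i\tau_\pm$ and responses $Q_\pm$, where
\[ \frac{1+\tau_\pm}{1-\tau_\pm}=\pm\frac1{\nu B\omega},\qquad
Q_\pm(s)=\frac{\gamma\theta B}{1-\tau_\pm}\,(\psi\pm\cos\psi),\qquad\psi=\frac{4\omega s}{1-\tau_\pm}. \]
Note that $\tau_\pm=-1+O(B^{-3/2})$.
On $[-3,3]$ we have $F_i(s)=s+O(\gamma B^2)$ and $F_i'=1+O(\gamma B^2)$, while $Q_\pm$ and $Q_\pm'$ are $O(\gamma B^2)$.
In particular every response is increasing, has a zero, and satisfies $Q_g'\leq1$ and $|Q_g|\leq2$.

Assumptions~\ref{ass:sim} describe the data.
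The first says that the points of a gate are distributed according to its response.
The second says that the main clusters are balanced very accurately, and the third that labels can change only at the gates.

\begin{assumptions}\label{ass:sim}
Disjoint subsets of the data are attached to the gates.
There are a number $N$ and a reference partition $\varphi^*$, without empty clusters, such that the following hold.
\begin{itemize}
\item[2.1.] The points of a gate $g$ lie within $O(\eps)$ of $x_g$ and satisfy $|s_g|\leq3$.
Uniformly in $s\in[-3,3]$, the number of them with $s_g\leq s$ is
\[ N\rho_g\big(Q_g(s)-Q_g(-3)+O(\eps)\big). \]
If $g$ joins $j$ and $j+1$, then $\varphi^*$ gives a point $x$ of $g$ the label $j$ when $Q_g(s_g(x))\leq0$, and $j+1$ otherwise.
\item[2.2.] Under $\varphi^*$ a main cluster $j$ of level $i$ has $N(1+O(\eps))$ points, and their mean is $a_j+O(\eps\rho_i)$.
\item[2.3.] Suppose that $|z_j|\leq2\eps$ for all main clusters and that the auxiliary centers are the means of their clusters under $\varphi^*$.
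Then every point of a gate is assigned to one of the two clusters which that gate joins, and every other point receives its label under $\varphi^*$.
\end{itemize}
\end{assumptions}

\begin{proposition}\label{prop:sim}
Let Assumptions~\ref{ass:sim} hold, with $B$ large in terms of $r$, $d$ and the implied constants.
Start the algorithm with the main centers at the points $a_j$ and the auxiliary centers at their means under $\varphi^*$.
Then it performs at least $B^{r-1}$ iterations.
\end{proposition}

\begin{proof}
We show by induction that the auxiliary centers do not move, that $y\in[-2,2]^r$, and that
\begin{equation}\label{eq:mode}
\big|z_{2i-1}-\tfrac12\rho_iy_iv_i\big|\leq\gamma B^3\rho_i,\qquad\big|z_{2i}-\tfrac12\rho_iy_i\bar v_i\big|\leq\gamma B^3\rho_i\qquad\text{for }i\leq r.
\end{equation}
This is true at the start, when $z=0$.
Suppose that it is true of the current centers, and use a prime for quantities after one reassignment and one update.
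By \eqref{eq:mode}, $|z_j|\leq2\rho_i\leq2\eps$ on level $i$.
Thus Assumption~2.3 applies, and the auxiliary clusters are unchanged.

We first compute $z'$.
For an inner gate $|R_g|=|y_i|\leq2$.
For an outer gate between levels $i$ and $i+1$, \eqref{eq:mode} gives
\begin{equation}\label{eq:reading}
R_g=\tfrac14\big((1-\tau_\pm)y_i+\nu(1+\tau_\pm)y_{i+1}\big)+O(\gamma B^3),
\end{equation}
so again $|R_g|\leq2$.
If $x$ is a point of a gate $g$ which joins $j$ and $j+1$, then
\begin{align*}
|x-\mu_j|^2-|x-\mu_{j+1}|^2
&=4\langle x-x_g,e_1\rangle-2\langle x-a_j,z_j\rangle+2\langle x-a_{j+1},z_{j+1}\rangle+|z_j|^2-|z_{j+1}|^2\\
&=4\rho_g\big(s_g(x)-R_g+O(\eps)\big).
\end{align*}
By Assumption~2.1, the net number of points of $g$ which cluster $j$ gains from cluster $j+1$, relative to $\varphi^*$, is $N\rho_g(Q_g(R_g)+O(\eps))$.
The gate has $O(N\rho_g)$ points in all, each within $O(\eps)$ of $x_g$.
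Hence it changes the sum of $x-a_j$ over cluster $j$ by $N\rho_g(Q_g(R_g)v_g+O(\eps))$.
Likewise it changes the sum of $x-a_{j+1}$ over cluster $j+1$ by $N\rho_g(Q_g(R_g)\bar v_g+O(\eps))$.

The main clusters still have $N(1+O(\eps))$ points, and every gate which meets level $i$ has scale at most $\rho_i/\nu$.
Using Assumption~2.2 and $\eps/\nu=O(\gamma/B)$, we obtain for a cluster $j$ of level $i$
\begin{equation}\label{eq:update}
z_j'=\sum_{g\text{ joins }j,\,j+1}\rho_gQ_g(R_g)\,v_g+\sum_{g\text{ joins }j-1,\,j}\rho_gQ_g(R_g)\,\bar v_g+O(\rho_i\gamma/B).
\end{equation}
The inner gate contributes $\frac12\rho_iF_i(y_i)v_i$ to $z_{2i-1}'$ and $\frac12\rho_iF_i(y_i)\bar v_i$ to $z_{2i}'$.
Since $|v_i|^2=|\bar v_i|^2=2$, it contributes $F_i(y_i)$ to $y_i'$.
All other terms in \eqref{eq:update} are $O(\rho_i\gamma B^2/\nu)=O(\rho_i\gamma B^{5/2})$.
Thus $y_i'=F_i(y_i)+O(\gamma B^{5/2})$, and \eqref{eq:mode} holds for the new centers.

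We now compute $y'$ more precisely.
Consider the outer gates between levels $i$ and $i+1$, and put $\psi_\pm=\omega y_i\pm y_{i+1}/B$.
By \eqref{eq:reading} and the choice of $\tau_\pm$,
\[ Q_\pm(R_g)=\frac{\gamma\theta B}{1-\tau_\pm}(\psi_\pm\pm\cos\psi_\pm)+O(\gamma^2B^5), \]
and $\gamma^2B^5=\eps$.
We have $\langle\bar v_i,v_g\rangle=1-\tau_\pm$ and $\langle v_{i+1},\bar v_g\rangle=1+\tau_\pm$.
So by \eqref{eq:update} the gate contributes $Q_\pm(R_g)(1-\tau_\pm)/2$ to $y_i'$ and $Q_\pm(R_g)(1+\tau_\pm)/(2\nu)$ to $y_{i+1}'$.
Up to errors of order $\gamma/B$, the two gates together contribute
\[ \frac{\gamma\theta B}2\big(\psi_++\psi_-+\cos\psi_+-\cos\psi_-\big)=\gamma\theta B\omega y_i-\gamma\theta\sin(\omega y_i)\,y_{i+1}+O(\gamma/B) \]
to $y_i'$.
Because $\nu^2\omega=\theta$, they contribute
\[ \frac\gamma2\big(\psi_+-\psi_-+\cos\psi_++\cos\psi_-\big)=\gamma\cos(\omega y_i)+O(\gamma/B) \]
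to $y_{i+1}'$.
Adding the contributions to $F_i(y_i)$ and comparing with \eqref{eq:G} gives
\[ y_i'=G_i(y)+O(\gamma/B). \]
For large $B$ this implies \eqref{eq:approx}.
As in the proof of Proposition~\ref{prop:toy}, it follows that $y'\in[-2,2]^r$, and the induction is complete.

Let $y^0=0$ correspond to the initial centers and $y^{t+1}$ to $\mu^t$.
If $\varphi^{T+1}=\varphi^T$ then $y^{T+2}=y^{T+1}$.
Proposition~\ref{prop:toy} then gives $T\geq(2B-1)^{r-1}-1\geq B^{r-1}$.
\end{proof}

\subsection{Application to Independent Samples}\label{sec:iid}

For a random sample the obstacle is Assumption~2.2.
The mean of $N$ random points fluctuates on a scale which is $N^{-1/2}$ up to a fixed power of $B$, and we need an accuracy close to $N^{-1}$.
We correct the means by using auxiliary clusters which have many stable states.
In each state such a cluster leaves a different number of points to a main cluster, and the initialization chooses the state.

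\begin{theorem}\label{thm:lower}
Let $d\geq2$, $r\geq2$ and $k\geq2r+4dr(r+18)+1$.
For all large $n$ there is a distribution $P^{(n)}$ on $[0,1]^d$, with density at most $2^d$, such that an iid sample of size $n$ from $P^{(n)}$ satisfies
\[ \mathbb P\big(T_n\geq n^{2-(36d+162)/r}\big)\to1\qquad\text{as }n\to\infty. \]
\end{theorem}

\begin{proof}
Put
\[ B=\big\lfloor n^{1/(r/2+9d+40)}\big\rfloor,\qquad N=B^{r/2+39},\qquad N_l=N\eps\nu^l\quad\text{for }0\leq l\leq r+18. \]
Then $n\geq NB^{9d+1}$ and $B^{r-1}\geq n^{2-(36d+162)/r}$ for large $n$.
By Proposition~\ref{prop:sim} it is enough to construct a distribution whose samples satisfy Assumptions~\ref{ass:sim}, up to a similarity, with probability tending to one.
We shall use exactly $2r+4dr(r+18)+1$ clusters.
Any further initial centers are placed far away and are discarded at once.

\medskip\noindent\emph{The distribution.}
For $1\leq l\leq r+18$ choose a basis $w_{l,1},\dots,w_{l,d}$ of $\R^d$, independently of $B$.
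We take all these vectors to be distinct, of length $3$, and within distance $1/10$ of $3e_2$.
The distribution is a mixture.
The \emph{mass} of a component is the expected number of observations drawn from it, and a \emph{ball} is a component which is uniform on a ball of radius $\eps$.
We include the following components.
\begin{itemize}
\item[(a)] For each $j\leq2r$, a ball of mass $N$ about $a_j$.
\item[(b)] For each gate $g$, the points $x_g+\rho_gse_1+x'$.
Here $s\in[-3,3]$ carries the mass $N\rho_gQ_g'(s)\,\mathrm ds$, and $x'$ is independent of $s$ and uniform on $\{x'\perp e_1:|x'|\leq\eps\}$.
\item[(c)] For each $j\leq2r$, each $1\leq l\leq r+18$ and each of the $2d$ vectors $w=\pm w_{l,b}$, a \emph{dial}.
It consists of a ball of mass $B^3N_l$ about $a_j+2w$, together with $B$ balls of mass $N_l$, called \emph{rungs}, about the points $a_j+c_mw$, where
\[ c_m=1-\frac{B-m+1/2}{2B^3},\qquad m=1,\dots,B. \]
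\end{itemize}
These components have total mass $O(N)$, and their mass per unit volume is $O(N\eps^{-d})=O(n/B)$.
They lie in a bounded region which does not depend on $B$.
Map a neighborhood of this region into $[0,1/8]^d$ by a fixed similarity, and spread the remaining mass uniformly over $[1/2,1]^d$.
This defines $P^{(n)}$, and its density is at most $2^d$ for large $n$.
Except when dealing with the last component, we continue to use the original coordinates.

\medskip\noindent\emph{The sample.}
Every ball has mass at least $N_{r+18}$, and $N\rho_g\geq N_{r+18}$ for every gate.
Moreover $\eps^2N_{r+18}$ is of order $B^3$.
Apply \eqref{eq:chernoff} to each of the $O(B)$ balls, and to each gate at $O(1/\eps)$ equally spaced values of $s$.
With probability tending to one, the number of points drawn from every ball is $1+O(\eps)$ times its mass, and the count in Assumption~2.1 holds at the chosen values of $s$.
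It then holds for all $s$, by monotonicity and because $Q_g'\leq1$.
Also with probability tending to one, the mean of the points in $[1/2,1]^d$ is within $o(1)$ of the center of that cube.
We fix a sample with these properties.

\medskip\noindent\emph{The reference partition.}
The ball about $a_j$ belongs to main cluster $j$, and the points of the gates are labeled as in Assumption~2.1.
The points in $[1/2,1]^d$ form one auxiliary cluster.
Each dial is given a \emph{setting} $M\in\{0,\dots,B\}$.
Its first $M$ rungs belong to main cluster $j$, and its other points form an auxiliary cluster.

We check that Assumption~2.3 holds for every choice of settings.
The auxiliary center of a dial is $a_j+\beta w+O(\eps)$, where
\[ \beta=\frac{2B^3+\sum_{m>M}c_m}{B^3+B-M}=2-\frac{B-M}{B^3}+O(B^{-4}). \]
For a point $x$ of rung $m$, the squared distance to this center minus $|x-\mu_j|^2$ is
\[ 2\beta|w|^2\Big(\frac\beta2-c_m\Big)+O(\eps)=18\beta\Big(\frac{M-m+1/2}{2B^3}+O(B^{-4})\Big). \]
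This is positive if $m\leq M$ and negative otherwise, as required.

All other comparisons are strict in the limit $B\to\infty$.
In that limit the centers are the distinct points $a_j$ and $a_j+2w$, and the balls other than rungs shrink to their own centers.
A gate tends to $a_j+e_1\pm e_2$.
This point is at distance $\sqrt2$ from $a_j$ and $a_{j+1}$, and at distance more than $3$ from every other center.
A rung tends to $a_j+w$, which is at distance $3$ from $a_j$ and $a_j+2w$.
It is farther from the remaining centers, for the following reasons.
\begin{itemize}
\item For $a_{j'}$ with $j'\neq j$, we have $|\langle w,e_1\rangle|<1$.
\item For $a_j+2w'$ with $w'\neq w$, we have $|w-2w'|^2=45-4\langle w,w'\rangle>9$.
\item For $a_{j'}+2w'$ with $j'\neq j$, the first two coordinates differ by at least $1.7$ and $2.7$, and $1.7^2+2.7^2>9$.
\end{itemize}
Finally we work in the unit cube.
The points in $[1/2,1]^d$ are within $\sqrt d/4+o(1)$ of their mean and at least $3\sqrt d/8$ from the other centers.
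The other points are within $\sqrt d/8$ of those centers and at least $5\sqrt d/8-o(1)$ from that mean.
This establishes Assumption~2.3.

\medskip\noindent\emph{The settings.}
Fix a main cluster $j$, and let $W$ be the sum of $x-a_j$ over its points under $\varphi^*$.
Begin with all its dials set to $0$.
Its ball has radius $\eps$ and its gates hold $O(\eps N)$ points, so $|W|=O(\eps N)=O(N_0)$.

We set the dials for $l=1,\dots,r+18$ in turn.
Suppose that $|W|=O(N_{l-1})=O(N_l/\nu)$, and write
\[ -W=N_l\sum_{b=1}^d\lambda_bw_{l,b},\qquad|\lambda_b|=O(B^{1/2}). \]
For each $b$, give the dial with direction $\mathrm{sign}(\lambda_b)w_{l,b}$ the setting $\lfloor|\lambda_b|\rfloor$, which is at most $B$.
Every rung of a dial with direction $w$ adds $N_l(w+O(B^{-2}))$ to $W$.
After this stage we therefore have $|W|=O(N_l)$, and the cluster has gained $O(B^{1/2}N_l)=O(\eps N)$ points.

The number of stages does not depend on $B$.
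At the end the cluster has $N(1+O(\eps))$ points, and
\[ |W|=O(N_{r+18})=O(N\rho_r\nu^{19})=O(N\eps\rho_r). \]
Different main clusters have different dials, so this can be done for all of them.
Hence Assumption~2.2 holds, and the proof is complete.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by stating what Theorems~\ref{thm:upper} and~\ref{thm:lower} give for the two models in Remark~\ref{rem:models}.

\subsection{Example 1: Samples from a Bounded Density}

Here the upper and lower bounds apply to the same class of distributions.

\begin{corollary}\label{cor:sharp}
Let $d\geq2$ and $\phi\geq2^d$, and let $\mathcal P$ be the set of distributions on $[0,1]^d$ with density at most $\phi$.
There are constants $k_0(d)$ and $C_d$ such that, for every fixed $k\geq k_0(d)$ and all large $n$,
\[ n^{2-C_d/\sqrt k}\leq\sup_{P\in\mathcal P}\E_PT_n\leq\phi^2\,n^{\alpha_d}\,e^{C(k,d)\sqrt{\log n}}. \]
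In particular, for every $d\geq3$,
\[ \lim_{k\to\infty}\ \liminf_{n\to\infty}\frac{\log\sup_{P\in\mathcal P}\E_PT_n}{\log n}
=\lim_{k\to\infty}\ \limsup_{n\to\infty}\frac{\log\sup_{P\in\mathcal P}\E_PT_n}{\log n}=2. \]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and Remark~\ref{rem:models}(i).
For the lower bound take the largest $r$ which Theorem~\ref{thm:lower} allows.
It is at least a constant multiple of $\sqrt{k/d}$.
\end{proof}

In the plane the corresponding exponent lies between $2$ and $9/4$.

\subsection{Example 2: Gaussian Perturbations}

Let arbitrary points of $[0,1]^d$ be perturbed by independent $N(0,\sigma_0^2I)$ vectors with $\sigma_0\leq1$.
This is the model of \cite{arthur09,manthey09,arthur11}.
Theorem~\ref{thm:upper} and Remark~\ref{rem:models}(ii) give, for fixed $k$ and $d$,
\[ \E T_n\leq\sigma_0^{-2}\,n^{2+o(1)}\quad\text{if }d\geq3,\qquad\E T_n\leq\sigma_0^{-2}\,n^{9/4+o(1)}\quad\text{if }d=2, \]
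uniformly in $\sigma_0$ and in the unperturbed points.
In the same regime the bound of \cite{arthur11} is $\sigma_0^{-6}n^{34+o(1)}$.
By Theorem~\ref{thm:lower}, an exponent below $2$ for all $k$ would have to use some property of the Gaussian law beyond Assumptions~\ref{ass:data}.

\end{document}
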